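\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newenvironment{pf}[1]{\par\noindent{\bf Proof of #1.}\ }%
{\nobreak\hskip1em$\Box$\medskip\par}

\def\G{\Gamma}
\def\si{\sigma}
\def\eps{\varepsilon}
\def\La{\Lambda}
\def\one{{\bf 1}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\adj{\mathop{\rm adj}\nolimits}

\begin{document}

\title{Subtraction-free calculations with forest matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\si_k$ be the total weight of the in-forests with $k$ arcs in a
weighted digraph on $n$ vertices, and let $Q_k=(q^k_{ij})$ be the matrix
of these forests. Chebotarev and Agaev obtained $\si_k$ and $Q_k$ from the
Leverrier--Faddeev recurrence, which subtracts at every step. We prove
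that, for all $k$, the numbers $\si_k$, the diagonal entries of $Q_k$, and
all the differences $\si_k-q^k_{ij}$ can be calculated exactly by
polynomially many additions, multiplications, and divisions. This extends
the theorem of Fomin, Grigoriev, and Koshevoy on spanning trees, the case
$k=n-1$, to the whole Laplacian characteristic polynomial. An off-diagonal
entry of $Q_k$ then requires one subtraction, performed last; whether it
can be avoided is left open. The proof combines a subtraction-free way of
squaring a difference with a quadratic identity for the forest matrices.
\medskip

\noindent{\em AMS classification:} 05C50; 15B48; 68Q06
\medskip

\noindent{\em Keywords:} Laplacian matrix; Spanning forest;
Characteristic polynomial; Subtraction-free complexity; M-matrix;
Tropical circuit
\end{abstract}

\section{Introduction}

The matrix-tree theorem equates a determinant, whose terms have both
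signs, with a sum of positive terms. Jerrum and Snir~\cite{JS} proved
that calculating this sum by additions and multiplications alone takes
exponentially many operations.

Fomin, Grigoriev, and Koshevoy~\cite{FGK} showed that $O(n^3)$ operations
suffice if division is allowed, subtraction still being forbidden. A form
of the same elimination is used for Markov chains~\cite{GTH}. Hertrich,
Kober, and Loho~\cite{HKL} recently extended the undirected case to the
bases of regular matroids.

Chebotarev and Agaev~\cite{CA} considered forests with any prescribed
number $k$ of arcs. They identified the matrices $Q_k$ of these forests
with the coefficients of $\adj(\lambda I+L)$, where $L$ is the Laplacian
matrix, and deduced the recurrence
\begin{equation}\label{fad}
Q_0=I,\qquad \si_{k+1}=\frac{\tr(LQ_k)}{k+1},\qquad
Q_{k+1}=\si_{k+1}I-LQ_k
\end{equation}
for these matrices and the total weights $\si_k$. Its results are
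nonnegative, but they arise through cancellation, which can be
arbitrarily severe. For the digraph with two arcs $(1,3)$ and $(2,3)$ of
weights $1$ and $\eps$, it produces $q^1_{11}=\eps$ as $(1+\eps)-1$.

Elimination does not remove this difficulty. It gives the {\em values\/}
of the polynomial $\sum_k\si_k\tau^k$ at positive points, and
interpolation brings subtraction back. It also gives $\si_k$ as a sum of
$\binom nk$ minors. To the best of our knowledge, subtraction-free
calculations of polynomial length were known only when $k$ or $n-k$ is
bounded, even for undirected graphs. For symmetric $L$ the eigenvalues can
be approximated with high relative accuracy~\cite{DK}, but that method
uses subtraction and branching.

We settle the whole range of $k$. All the numbers $\si_k$ are calculated
without subtraction in $O(n^{12}\log^2n)$ operations
(Theorem~\ref{main}). With a further factor $n^2$, the same holds for all
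$q^k_{jj}$, $q^k_{jj}-q^k_{ij}$, and $\si_k-q^k_{ij}$
(Theorem~\ref{mat}). The calculation is exact, has no branching, and does
not depend on the sizes of the weights. The exponents are far from
practical, and we have not tried to lower them. We do not succeed in
removing the one remaining subtraction from the off-diagonal entries
of~$Q_k$.

The starting point is that $(a-b)^2+\eps ab$ can be obtained from $a$ and
$b$ without subtraction in $O(\log(1/\eps))$ operations. So a
subtraction-free calculation can follow a proof of positivity by sums of
squares, provided the proof leaves an exponentially small margin. We give
such a proof for $\si_k$.

Sections~\ref{s-not} and~\ref{s-pre} contain the notation and the known
results we use. Section~\ref{s-id} establishes an identity for the forest
matrices, Section~\ref{s-sq} deals with squares, and Section~\ref{s-sub}
with substochastic matrices. The main theorem is proved in
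Section~\ref{s-main} and applied in Section~\ref{s-mat}. The last section
describes the remaining obstacle.

\section{Notation}\label{s-not}

\subsection{Graph definitions}

Let $\G$ be a loopless digraph on $\{1,\ldots,n\}$ with positive arc
weights $w_{ij}$; we put $w_{ij}=0$ for a missing arc. Undirected graphs
are treated as symmetric digraphs. An {\em in-forest\/} is a spanning
subgraph with no directed cycle in which at most one arc leaves each
vertex. The vertices that no arc leaves are its {\em roots}. The weight of
an in-forest is the product of the weights of its arcs.

The total weight of the in-forests with $k$ arcs is $\si_k=\si_k(\G)$.
Thus $\si_0=1$ and $\si_k=0$ for $k\ge n$. We write
$\si(\tau)=\si(\G;\tau)=\sum_k\si_k\tau^k$.

\subsection{Matrix definitions}

The Laplacian matrix $L$ has off-diagonal entries $-w_{ij}$ and zero row
sums. The entry $q^k_{ij}$ of $Q_k$ is the total weight of the in-forests
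with $k$ arcs in which the path from $i$ ends at the root~$j$. Put
\[
J(\tau)=\si(\tau)^{-1}\sum_kQ_k\tau^k,\qquad
D_k=(d^k_{ij}),\quad d^k_{ij}=q^k_{jj}-q^k_{ij}.
\]
So $d^k_{ij}$ is the weight of the in-forests with $k$ arcs in which $j$
is a root and $i$ lies in another tree. Let $\one$ be the column of ones.
An in-forest with $k$ arcs has $n-k$ roots, whence
\begin{equation}\label{sums}
Q_k\one=\si_k\one,\qquad \tr Q_k=(n-k)\si_k,\qquad
D_k\one=(n-k-1)\si_k\one .
\end{equation}

\subsection{Circuit definitions}

A {\em subtraction-free circuit\/} is a fixed sequence of additions,
multiplications, and divisions. Its inputs are nonnegative rational
constants and the arc weights, regarded as positive variables. Its {\em
size\/} is the number of operations. Each function it calculates is either
identically zero or a ratio of nonzero polynomials with nonnegative
coefficients, and so positive everywhere. Division by the zero function is
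excluded.

We build circuits step by step. A function of the weights is {\em
available\/} if it is an input or the result of an operation already
performed. For real functions $f$ and $g$, not necessarily available, we
write
\[
f\preceq g\quad\mbox{if $g-f$ is available},\qquad\quad
|f|\preceq g\quad\mbox{if $-g\preceq f\preceq g$}.
\]
In particular, $f\succeq0$ says that $f$ is available. The {\em cost\/} of
obtaining such a relation is the number of new operations it takes. A true
inequality between rational constants costs nothing. Each of the following
deductions costs $O(1)$.

\begin{itemize}
\item Relations $\preceq$ may be chained, added, multiplied by an
available function, or divided by a nonzero available function.
\item If $|f|\preceq g$ and $|f'|\preceq g'$, then $|f\pm f'|\preceq g+g'$
and $|ff'|\preceq gg'$. For the product, use
$2(gg'\pm ff')=(g+f)(g'\pm f')+(g-f)(g'\mp f')$.
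\item If $|f|\preceq B$ and $c\preceq h$, where $B$ and $c$ are positive
constants, then $|f/h|\preceq B/c$. Indeed, $B/c\pm f/h$ is the quotient
of $B(h-c)/c+(B\pm f)$ by $h$.
\end{itemize}

Carrying a signed quantity $f$ as a pair $B\pm f$ is a familiar device in
monotone computation; compare~\cite{Hr}.

\section{Preliminaries}\label{s-pre}

The first statement below is the parametric matrix-forest
theorem~\cite{CS,AC}, the second is Proposition~4 of~\cite{CA}, and the
third is due to Fiedler and Sedl\'a\v{c}ek~\cite{FS}.

\begin{thm}\label{known}
{\rm(i)} For $\tau>0$, $\si(\tau)=\det(I+\tau L)$ and
$J(\tau)=(I+\tau L)^{-1}$. The matrix $J(\tau)$ is row stochastic.\\
{\rm(ii)} The recurrence $(\ref{fad})$ holds for all $k\ge0$. In
particular, each $Q_k$ is a polynomial in $L$.\\
{\rm(iii)} The principal minor of $L$ on a vertex set $U$ is the total
weight of the in-forests whose set of roots is the complement of\/ $U$.
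\end{thm}

The next lemma is the elimination of~\cite{GTH,FGK}.

\begin{lem}\label{elim}
Let $A$ be an $n\times n$ matrix with off-diagonal entries $-a_{ij}$ and
row sums $s_i$. If all $a_{ij}$ and $s_i$ are available and no $s_i$ is
zero, then $\det A$ and the entries of $A^{-1}$ can be made available at
cost $O(n^3)$.
\end{lem}

\begin{pf}{Lemma~\ref{elim}}
The first pivot is $p=s_1+\sum_{j>1}a_{1j}$. Its Schur complement $A'$ is
a matrix of the same kind, with data $a_{ij}+a_{i1}a_{1j}/p$ and
$s_i+a_{i1}s_1/p$. We have $\det A=p\det A'$. The block formula for the
inverse expresses $A^{-1}$ through $(A')^{-1}$, $p$, $a_{1j}$, and
$a_{i1}$ by $O(n^2)$ operations, none of them a subtraction.
\end{pf}

In particular, $\si(\tau)$ and $J(\tau)$ cost $O(n^3)$ for any available
$\tau\ne0$. A standard observation reduces the problem to complete
digraphs.

\begin{lem}\label{zero}
If a subtraction-free circuit calculates some polynomials, then a circuit
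of no greater size calculates their specializations at $w_{ij}=0$.
\end{lem}

\begin{pf}{Lemma~\ref{zero}}
Replace each nonzero function in the circuit by the lowest coefficient of
its Laurent expansion in $w_{ij}$. These coefficients are positive, so
they never cancel. Products and quotients go to products and quotients,
and a sum goes either to a sum or to one of its two terms. The
specialization of an output is its lowest coefficient if its order in
$w_{ij}$ is zero, and it vanishes otherwise.
\end{pf}

\section{A quadratic identity for the forest matrices}\label{s-id}

For $i\ne j$, form a digraph $\G^{ij}$ on $n-1$ vertices as follows.
Delete the arcs leaving $j$, redirect the arcs entering $j$ to $i$, and
remove $j$. Discard the loop, if one appears, and merge parallel arcs by
adding their weights.

\begin{prop}\label{contr}
$d^k_{ij}=\si_k(\G^{ij})$ for $i\ne j$ and all $k$.
\end{prop}

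\begin{pf}{Proposition~\ref{contr}}
Choose at most one outgoing arc at each vertex other than $j$. After the
redirection, the chosen arcs contain a cycle or a loop exactly when they
contained a cycle before or led from $i$ to $j$.
\end{pf}

\begin{cor}\label{mono}
Let $\tau\ne0$ be available and $\La\ge1$ a rational constant. At cost
$O(n^5)$ one obtains, for all $i\ne j$,
\begin{gather}
\si(\G^{ij};\tau)\preceq\si(\tau),\label{dom}\\
J_{jj}(\La\tau)\preceq J_{jj}(\tau)\preceq\La J_{jj}(\La\tau).\label{mon}
\end{gather}
\end{cor}

\begin{pf}{Corollary~\ref{mono}}
Put $J=J(\tau)$ and $J'=J(\La\tau)$. By Proposition~\ref{contr},
$J_{jj}-J_{ij}=\si(\G^{ij};\tau)/\si(\tau)$. Lemma~\ref{elim} and the
stochasticity of $J$ therefore give
$0\preceq J_{ij}\preceq J_{jj}\preceq1$, and (\ref{dom}) follows. By
Theorem~\ref{known}(i),
\[
\La J'=J+(\La-1)J'J .
\]
Since $0\preceq\sum_iJ'_{ji}J_{ij}\preceq J_{jj}$, the $(j,j)$ entry of
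this identity gives (\ref{mon}).
\end{pf}

\begin{prop}\label{quad}
For $0\le a\le b\le n-1$,
\begin{equation}\label{id}
\tr(D_aD_b)+\sum_{h=1}^{a}(b-a+2h)\,\si_{a-h}\si_{b+h}
=(n-a)(n-b-1)\,\si_a\si_b .
\end{equation}
\end{prop}

\begin{pf}{Proposition~\ref{quad}}
For any $a,b\ge0$ put $u(a,b)=(n-b)\si_a\si_b-\tr(Q_aQ_b)$. Then
$u(0,b)=0$ by~(\ref{sums}). For $a\ge1$, apply (\ref{fad}) first to $Q_a$
and then to $Q_{b+1}$:
\begin{align*}
u(a,b)&=\tr(Q_{a-1}LQ_b)
=(n-a+1)\si_{a-1}\si_{b+1}-\tr(Q_{a-1}Q_{b+1})\\
&=(b-a+2)\si_{a-1}\si_{b+1}+u(a-1,b+1).
\end{align*}
Hence $u(a,b)$ is the sum over $h$ in (\ref{id}). Next,
$D_k=\one g_k^{T}-Q_k$, where $g_k$ is the column of diagonal entries of
$Q_k$. By (\ref{sums}),
\[
\tr(D_aD_b)=\bigl((n-a)(n-b)-(n-a)-(n-b)\bigr)\si_a\si_b+\tr(Q_aQ_b).
\]
Adding $u(a,b)$ to both sides gives (\ref{id}).
\end{pf}

The formula for $\tr(Q_aQ_b)$ is a version of the classical expression for
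the Bezoutian of a polynomial and its derivative. What we need from
(\ref{id}) is that every term on its left is a product of forest weights.

\section{Squares without subtraction}\label{s-sq}

\begin{lem}\label{square}
Let $B\ge1$ and $0<\eps\le1$ be rational constants. If $|f|\preceq B$,
then $f^2+\eps$ can be made available at cost $O(\log(2B/\eps))$.
\end{lem}

\begin{pf}{Lemma~\ref{square}}
Let $G_\delta(a,b)=(a-b)^2+\delta ab$. Expanding shows that
\[
G_\delta(a,b)=\frac{G_{2\delta}(a^2,b^2)+\delta ab\,(a^2+b^2)}{(a+b)^2},
\qquad G_2(a,b)=a^2+b^2 .
\]
So, for $\delta=2^{-s}$, the function $G_\delta(a,b)$ is calculated from
$a$ and $b$ by $O(s+1)$ subtraction-free operations. Take $a=B+f$ and
$b=B-f$. They are available and not both zero, and
\[
G_\delta(a,b)+\tfrac12\delta(a^2+b^2)=4f^2+2\delta B^2 .
\]
Choose the least $s\ge0$ with $\delta B^2/2\le\eps$, divide by $4$, and
add the constant $\eps-\delta B^2/2$.
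\end{pf}

Making the coefficients of a positive form positive by means of a
multiplier is an idea of Poincar\'e and P\'olya; see~\cite{HLP}. The
exponential lower bound of~\cite{FGK} concerns a nearly degenerate
quadratic polynomial. Lemma~\ref{square} says that a singly exponential
closeness to degeneracy is still affordable.

\section{The characteristic polynomial of a substochastic matrix}
\label{s-sub}

We first recall the Szeg\H{o}--Levinson recurrence~\cite{Sz,Lev}, written
with symmetric and antisymmetric polynomials as in~\cite{DG}. Let $\Phi$
be a real polynomial of degree at most $n$ with $\Phi(0)=1$ and no zeros
in the closed unit disk. For a real polynomial $f$ put
\[
\|f\|^2=\frac1{2\pi}\int_0^{2\pi}
\Bigl|\frac{f(e^{i\omega})}{\Phi(e^{i\omega})}\Bigr|^2d\omega .
\]
This is the sum of the squares of the Taylor coefficients of $f/\Phi$. For
$0\le j\le n$, let $\Phi_j$ minimize $\|f\|$ subject to $\deg f\le j$ and
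$f(0)=1$, and put $E_j=\|\Phi_j\|^2$. Among such $f$, the minimizer is
characterized by being orthogonal to $z,\ldots,z^j$. For $j<n$ put
\[
A_j^{\pm}(z)=\Phi_j(z)\pm z^{j+1}\Phi_j(1/z),\qquad
N_j^{\pm}=\|A_j^\pm\|^2,\qquad
\alpha_j=\frac{N_j^--N_j^+}{N_j^-+N_j^+}.
\]

\begin{lem}\label{lev}
{\rm(i)} $\Phi_0=1$, $\Phi_n=\Phi$, and $E_n=1$.\\
{\rm(ii)} The polynomials $z^j\Phi_{n-j}$, $0\le j\le n$, are orthogonal,
with squared norms $E_{n-j}$.\\
{\rm(iii)} For $j<n$, $E_j=(N_j^++N_j^-)/4$, $E_{j+1}=(1-\alpha_j^2)E_j$,
and
\begin{equation}\label{step}
\Phi_{j+1}=\frac{N_j^-A_j^++N_j^+A_j^-}{N_j^-+N_j^+}
=\frac{1+\alpha_j}2A_j^++\frac{1-\alpha_j}2A_j^- .
\end{equation}
\end{lem}

\begin{pf}{Lemma~\ref{lev}}
If $f(0)=1$, then $\|f\|\ge1$, with equality only for $f=\Phi$. This
gives~(i). Multiplication by $z$ is an isometry, so $z^j\Phi_{n-j}$ is
orthogonal to $z^{j+1},\ldots,z^n$. This gives~(ii).

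The map $f\mapsto z^{j+1}f(1/z)$ is an isometry on real polynomials of
degree at most $j+1$, and it permutes $z,\ldots,z^j$. Hence $A_j^+$ and
$A_j^-$ are orthogonal to these monomials and to each other, and
$N_j^++N_j^-=4E_j$. The middle expression in (\ref{step}) has constant
term $1$. It is orthogonal to $z,\ldots,z^j$ and to $A_j^+-A_j^-$, which
has degree $j+1$ and no constant term. So it equals $\Phi_{j+1}$. Its
squared norm is $N_j^+N_j^-/(N_j^++N_j^-)=(1-\alpha_j^2)E_j$.
\end{pf}

A {\em convex form of order $j$\/} of a polynomial $f$ with $f(0)=1$ is an
expansion
\[
f(z)=\sum_{k=0}^jc_k(1-z)^k(1+z)^{j-k}
\]
with available $c_k$. Then $\sum_kc_k=1$. So, if $j\le n$, every ordinary
coefficient $f_i$ of $f$ satisfies $|f_i|\preceq2^n$, at total cost
$O(n^2)$. Moreover,
\begin{equation}\label{split}
f(z)\pm z^{j+1}f(1/z)
=\sum_{k=0}^jc_k(1-z)^k(1+z)^{j-k}\bigl(1\pm(-1)^kz\bigr).
\end{equation}
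Thus a convex form of $\Phi_j$ of order $j$ gives convex forms of
$A_j^\pm$ of order $j+1$. It gives one of $\Phi_{j+1}$ as soon as the
weights in (\ref{step}) are available.

The nonnegativity of the coefficients $c_k$ of a polynomial without zeros
in the disk is known~\cite{FM}. The next proposition calculates them,
using Graeffe's root squaring to obtain the norms $N_j^\pm$.

\begin{prop}\label{core}
Let $T$ be an $n\times n$ matrix with available entries, and suppose that
$T\one\preceq(1+2^{-t})^{-1}\one$ entrywise, where $t$ is a positive
integer. Then a convex form of order $n$ of $\det(I-zT)$ can be obtained
at cost $O(n^4(n+t)^2)$.
\end{prop}

\begin{pf}{Proposition~\ref{core}}
Put $S=t+3n+1$. For $0\le s\le S$ let
\[
T_s=T^{2^s},\qquad \Phi^{(s)}(z)=\det(I-zT_s),\qquad
\rho_s=(1+2^{s-t})^{-1}.
\]
Since $\rho_s^2\le\rho_{s+1}$, we successively obtain
$T_s\one\preceq\rho_s\one$. Hence $\Phi^{(s)}$ has no zeros in the closed
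unit disk, and $0\preceq\tr T_s^i\preceq n\rho_s^i$ for $1\le i\le n$.
The coefficients $\phi_j$ of $\Phi^{(s)}$ obey Newton's identities
$j\phi_j=-\sum_{i=1}^j\phi_{j-i}\tr T_s^i$. Comparing them by induction
with the coefficients of $(1-\rho_sz)^{-n}$, we get
\begin{equation}\label{coef}
|\phi_j|\preceq\binom{n+j-1}{j}\rho_s^j\le4^n\rho_s,\qquad1\le j\le n.
\end{equation}
All this costs $O(n^4)$ for each $s$.

Let $\|\cdot\|_s$, $\Phi^{(s)}_j$, and $E^{(s)}_j$ be the objects of
Lemma~\ref{lev} for $\Phi^{(s)}$. For $s=S,S-1,\ldots,0$ we obtain
\begin{equation}\label{data}
\mbox{a convex form of order $j$ of $\Phi^{(s)}_j$}\quad\mbox{and}\quad
0\preceq E^{(s)}_j\preceq B_s,\qquad0\le j\le n,
\end{equation}
where $B_s\ge1$ is a constant with $\log B_s=O(n^2S)$. The case $s=0$,
$j=n$ is the proposition.

{\em The case $s=S$.} We omit the superscript. By (\ref{step}),
$\Phi_{j+1}(z)=\Phi_j(z)+\alpha_jz^{j+1}\Phi_j(1/z)$. So $\alpha_j$ is the
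coefficient of $z^{j+1}$ in $\Phi_{j+1}$, and
\begin{equation}\label{back}
(1-\alpha_j^2)\,\Phi_j(z)=\Phi_{j+1}(z)-\alpha_jz^{j+1}\Phi_{j+1}(1/z).
\end{equation}
We claim that every nonconstant coefficient $\phi$ of $\Phi_j$ satisfies
$|\phi|\preceq2^{-j-1}$. For $j=n$ this is (\ref{coef}), since
$\rho_S\le2^{-3n-1}$. If it holds for $j+1$, then $|\alpha_j|\preceq1/2$
and $3/4\preceq1-\alpha_j^2$. By (\ref{back}), the bound grows by a factor
of at most $(3/2)/(3/4)=2$, and the claim holds for $j$.

Consequently all $1\pm\alpha_j$ are available. Starting from $\Phi_0=1$,
(\ref{split}) and (\ref{step}) give the convex forms. Starting from
$E_n=1$, the relation $E_j=E_{j+1}/(1-\alpha_j^2)$ gives
$0\preceq E_j\preceq2^n$. Take $B_S=2^n$.

{\em The passage from $s+1$ to $s$.} Let $f$ be given in a convex form of
order at most $n$. We show how to make $\|f\|_s^2$ available. Write
\[
f(z)\,\Phi^{(s)}(-z)=g(z^2)+z\,h(z^2),
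\]
where $\deg g,\deg h\le n$ and $g(0)=1$. Since
$\Phi^{(s)}(z)\Phi^{(s)}(-z)=\Phi^{(s+1)}(z^2)$, separating the even and
odd Taylor coefficients of $f/\Phi^{(s)}$ gives
\[
\|f\|_s^2=\|g\|_{s+1}^2+\|h\|_{s+1}^2 .
\]
Expand $g$ and $h$ in the orthogonal basis $z^j\Phi^{(s+1)}_{n-j}$. In the
sense of $\preceq$, the coefficients of $g$ and $h$ are bounded by
$(n+1)8^n$, by (\ref{coef}), and those of the basis polynomials by $2^n$.
The basis is unitriangular with respect to the monomials. Forward
substitution therefore gives, at cost $O(n^2)$,
\[
|\gamma|\preceq H:=(n+1)8^n(1+2^n)^n
\]
for every coordinate $\gamma$ of $g$ or $h$. The first coordinate of $g$
is $g(0)=1$, and $E^{(s+1)}_n=1$. Thus
\[
\|f\|_s^2=1+\sum_{\nu=1}^{2n+1}e_\nu\gamma_\nu^2,
\]
where the $\gamma_\nu$ are the other coordinates and each $e_\nu$ is one
of the $E^{(s+1)}_j$. With $\eps=1/((2n+1)B_{s+1})$, this becomes
\[
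\|f\|_s^2=\sum_\nu e_\nu(\gamma_\nu^2+\eps)
+\eps\sum_\nu(B_{s+1}-e_\nu).
\]
By Lemma~\ref{square} and (\ref{data}) for $s+1$, the right-hand side can
be made available at cost $O(n\log(HB_{s+1}))=O(n^3S)$. We also have
\[
\|f\|_s^2\preceq B_s:=1+(2n+1)H^2B_{s+1}.
\]

Now start from $\Phi^{(s)}_0=1$ and apply this procedure to $A_j^\pm$ for
$j=0,\ldots,n-1$ in turn. Lemma~\ref{lev} and (\ref{split}) give
(\ref{data}) for $s$ at cost $O(n^4S)$. Since $\log H=O(n^2)$, the bound
on $\log B_s$ holds. There are $S$ passages, so the total cost is
$O(n^4S^2)$.
\end{pf}

\section{A method for calculating $\si_1,\ldots,\si_{n-1}$}\label{s-main}

We first calculate each term of $\si(\theta)$ with a small multiple of the
whole sum added to it.

\begin{prop}\label{slack}
Let the weights of\/ $\G$ and a function $\theta\ne0$ be available, and
let $0<\eps\le1$ be rational. At cost $O(n^4(n+\log(1/\eps))^2)$ one
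obtains
\[
\si_k\theta^k\succeq-\eps\,\si(\theta)\qquad\mbox{for all }k.
\]
\end{prop}

\begin{pf}{Proposition~\ref{slack}}
Let $\eta$ be the largest power of $2$ not exceeding $\eps/(4n)$, and put
\[
\rho=\frac{1-\eta^2}{1+\eta^2},\qquad\kappa=\frac{2\eta}{1+\eta^2},\qquad
T=\rho J(\kappa\theta).
\]
By Lemma~\ref{elim}, $T$ is available. Its row sums equal
$\rho\le(1+\eta^2)^{-1}$, so Proposition~\ref{core} applies with
$2^{-t}=\eta^2$. Consider the forms
\begin{gather*}
P(x,y)=\det(xI+y\theta L)=\sum_k\si_k\theta^kx^{n-k}y^k,\\
\tilde P(x,y)=P(x+\eta y,\,y+\eta x)=\sum_{j=0}^n\tilde c_jx^{n-j}y^j .
\end{gather*}
For $x=(1-z)/(1+\eta^2)$ and $y=\eta(1+z)/(1+\eta^2)$ we have
$x+\eta y=1-\rho z$ and $y+\eta x=\kappa$. Hence
\[
\tilde P(x,y)=P(1-\rho z,\kappa)=\si(\kappa\theta)\det(I-zT).
\]
So each $\tilde c_j$ is a coefficient of the convex form of $\det(I-zT)$,
multiplied by $\si(\kappa\theta)$ and a positive rational constant. Thus
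all $\tilde c_j$ are available. Inverting the substitution gives
\[
(1-\eta^2)^nP(x,y)=\sum_j\tilde c_j(x-\eta y)^{n-j}(y-\eta x)^j .
\]
Every coefficient of $(x-\eta y)^{n-j}(y-\eta x)^j$ is at least
$1-(1+\eta)^n$, and $\sum_j\tilde c_j=\tilde P(1,1)=(1+\eta)^n\si(\theta)$.
Therefore
\[
\si_k\theta^k\succeq-\frac{(1+\eta)^n-1}{(1-\eta)^n}\,\si(\theta).
\]
The fraction is at most $(\eps/2)/(3/4)<\eps$.
\end{pf}

To remove the added multiple, we need a point $\theta$ at which the $k$th
term is a definite fraction of $\si(\theta)$. Choosing a scale from the
ratios of consecutive coefficients is the Newton polygon method;
see~\cite{Os}. Here the scale will come from a digraph with fewer arcs.

\begin{thm}\label{main}
For every digraph $\G$ on $n\ge2$ vertices, the polynomials
$\si_0,\ldots,\si_{n-1}$ are calculated by a subtraction-free circuit of
size $O(n^{12}\log^2n)$. The circuit can be constructed in polynomial
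time, and its constants have polynomially many digits.
\end{thm}

\begin{pf}{Theorem~\ref{main}}
By Lemma~\ref{zero}, it suffices to treat the complete digraph. Let
$\G^{(m)}$ be its spanning subgraph formed by the arcs leaving
$1,\ldots,m$. Then $\si_k(\G^{(m)})\ne0$ exactly when
$k\le\min(m,n-1)$. Put
\[
C=2n^2,\qquad K=nC^n,\qquad\La=3K,\qquad\eps=\frac1{9n^4\La^{2n}} .
\]
By induction on $m=1,\ldots,n$ we make all $\si_k=\si_k(\G^{(m)})$
available and obtain
\begin{equation}\label{lc}
\si_{a-1}\si_{b+1}\preceq C\si_a\si_b,\qquad1\le a\le b\le m-1.
\end{equation}
For $m=1$ there is only $\si_1=\sum_jw_{1j}$ to calculate.

Let $m\ge2$. From now on $\si$, $J$, and $D_k$ refer to $\G^{(m)}$, while
$r_k=\si_k(\G^{(m-1)})$ and $r(\tau)=\sum_kr_k\tau^k$. The in-forests of
$\G^{(m-1)}$ are those of $\G^{(m)}$ in which $m$ is a root, so
\begin{equation}\label{rs}
r(\tau)=J_{mm}(\tau)\,\si(\tau).
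\end{equation}
If $m<n$, then $\si_m$ is the leading principal minor of order $m$ of $L$,
by Theorem~\ref{known}(iii). Lemma~\ref{elim} makes it available. Now fix
$l$ with $1\le l\le m-1$ and put
\[
\theta=\frac{r_{l-1}}{r_l},\qquad
\pi_k=\frac{\si_k\theta^k}{\si(\theta)},\qquad
\xi^k_{ij}=\frac{d^k_{ij}\theta^k}{\si(\theta)},\qquad
p_k=\pi_k+\eps\qquad(0\le k\le n-1).
\]
The first four steps show that $\pi_l\succeq\eps$.

{\em Step 1. Bounds on $\pi_k$ and $\xi^k_{ij}$.} Apply
Proposition~\ref{slack} to $\G^{(m)}$ and to all the digraphs
$(\G^{(m)})^{ij}$. By Proposition~\ref{contr} and (\ref{dom}), we get
$\pi_k\succeq-\eps$ and $\xi^k_{ij}\succeq-\eps$. Also $\sum_k\pi_k=1$ and
$\sum_k\xi^k_{ij}\preceq1$. Since $n\eps\le1$,
\begin{equation}\label{box}
-\eps\preceq\pi_k\preceq2,\qquad-\eps\preceq\xi^k_{ij}\preceq2,\qquad
p_k\succeq0,\qquad\sum_kp_k\preceq2 .
\end{equation}

{\em Step 2. The growth of $\si(\tau)$ around $\theta$.} Let
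$y_k=r_k\theta^k$, so that $y_{l-1}=y_l$. We use (\ref{lc}) for
$\G^{(m-1)}$. With $(a,b)=(l,k)$ it gives $y_{k+1}\preceq Cy_k$ for
$l\le k\le m-2$. With $(a,b)=(k,l-1)$ it gives $y_{k-1}\preceq Cy_k$ for
$1\le k\le l-1$. Hence $r(\theta)\preceq Ky_l$. By (\ref{rs}) and
(\ref{mon}),
\begin{gather*}
\si(\La\theta)=\frac{r(\La\theta)}{J_{mm}(\La\theta)}
\succeq\frac{\La^ly_l}{J_{mm}(\theta)}
\succeq\frac{\La^l}K\,\si(\theta),\\
\si(\theta/\La)=\frac{r(\theta/\La)}{J_{mm}(\theta/\La)}
\succeq\frac{\La^{1-l}y_{l-1}}{\La J_{mm}(\theta)}
\succeq\frac{\La^{-l}}K\,\si(\theta).
\end{gather*}

{\em Step 3. Both tails are large.} Put $X=\sum_{k\ge l}p_k$ and
$Y=\sum_{k\le l}p_k$. Divide the relations of Step~2 by $\si(\theta)$ and
use $\La=3K$ and (\ref{box}):
\begin{gather*}
3\La^{l-1}\preceq\sum_kp_k\La^k\preceq2\La^{l-1}+\La^{n-1}X,\\
3\La^{-l-1}\preceq\sum_kp_k\La^{-k}\preceq2\La^{-l-1}+Y .
\end{gather*}
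So $X\succeq\La^{-n}$ and $Y\succeq\La^{-n}$, whence
$XY\succeq\La^{-2n}$.

{\em Step 4. The term between the tails is large.} If
$-\eps\preceq x\preceq2$ and $-\eps\preceq y\preceq2$, then
\begin{equation}\label{prod}
-5\eps\preceq xy\preceq2(x+\eps)+\eps,\qquad
(x+\eps)(y+\eps)\preceq xy+5\eps .
\end{equation}
This follows from $(x+\eps)(y+\eps)=xy+\eps(x+y)+\eps^2\succeq0$ and
$xy=(x+\eps)y-\eps y$.

Let $0\le i<l<j\le n-1$, and let $a\le b$ be the numbers $l$ and $i+j-l$
in increasing order. Multiply (\ref{id}) by $\theta^{a+b}/\si(\theta)^2$.
The term with $h=a-i\ge1$ becomes $(j-i)\pi_i\pi_j$. The trace becomes a
sum of $n^2$ products of two $\xi$'s. The other nonzero terms on the left
are products of two $\pi$'s, with coefficients that total at most $n^2$.
On the right, one of the factors $\pi_a$, $\pi_b$ is $\pi_l$. By
(\ref{box}) and (\ref{prod}),
\[
(j-i)\,\pi_i\pi_j\preceq n^2(2p_l+\eps)+10n^2\eps .
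\]
Since $j-i\ge2$ and $n\ge2$, the last relation in (\ref{prod}) gives
\[
p_ip_j\preceq n^2(p_l+7\eps).
\]
This also holds if $i=l$ or $j=l$, for then $p_ip_j\preceq2p_l$. Sum over
all $i\le l\le j$ and use Step~3:
\[
9n^4\eps=\La^{-2n}\preceq XY\preceq n^4(\pi_l+8\eps).
\]
Thus $\pi_l\succeq\eps$, and $\si_l=\pi_l\,\si(\theta)\,\theta^{-l}$ is
available. Moreover, $\xi^l_{ij}\succeq-\eps\succeq-\pi_l$, so
\begin{equation}\label{dl}
d^l_{ij}+\si_l\succeq0\qquad\mbox{for all }i,j.
\end{equation}

{\em Step 5. Completing the induction.} Carry out Steps 1--4 for
$l=1,\ldots,m-1$. All $\si_k$ are then available. Let
$1\le a\le b\le m-1$. By (\ref{dl}),
$\sum_{i,j}(d^a_{ij}+\si_a)(d^b_{ji}+\si_b)\succeq0$. Expanding this with
the help of (\ref{sums}) gives $\tr(D_aD_b)\succeq-3n^2\si_a\si_b$. Now
(\ref{id}) yields $2\si_{a-1}\si_{b+1}\preceq4n^2\si_a\si_b$, which is
(\ref{lc}).

It remains to count the operations. There are fewer than $n^2$ pairs
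$(m,l)$, and each uses Proposition~\ref{slack} at most $n^2$ times. Since
$\log(1/\eps)=O(n^2\log n)$, each use costs $O(n^8\log^2n)$. All other
work costs $O(n^5)$ for each pair. The total is $O(n^{12}\log^2n)$.

All constants above are explicit rationals with polynomially many digits.
The orders tracked in Lemma~\ref{zero} also have polynomially many digits.
So the construction takes polynomial time.
\end{pf}

\begin{rem}\rm
As a numerical inequality, (\ref{lc}) is weaker than what follows from
Newton's inequalities for M-matrices, proved by Holtz~\cite{Ho}. Its
content here is that the circuit calculates the difference of the two
sides.
\end{rem}

\begin{rem}\rm
Division cannot be dropped. Keep only the arcs that go from
$\{1,\ldots,k\}$ to $\{1,\ldots,k+1\}$ in the complete digraph. Then
$\si_k$ becomes the polynomial of the trees on $k+1$ vertices converging
to $k+1$. By~\cite{JS}, it needs at least $(4/3)^k/(k+1)$ additions and
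multiplications.
\end{rem}

\section{Forest matrices, M-matrices, and forests of least cost}
\label{s-mat}

\begin{thm}\label{mat}
A subtraction-free circuit of size $O(n^{14}\log^2n)$ calculates, for all
$k$, the number $\si_k$, the diagonal of $Q_k$, and all entries of the
matrices $D_k$ and $\si_k\one\one^T-Q_k$.
\end{thm}

\begin{pf}{Theorem~\ref{mat}}
Apply Theorem~\ref{main} to $\G$, to the $n$ digraphs obtained by deleting
the arcs that leave one vertex $j$, and to the digraphs $\G^{ij}$. This
gives $\si_k$, $q^k_{jj}$, and $d^k_{ij}$, respectively. An in-forest in
which $j$ is not a root contains a unique arc $(j,h)$. Removing this arc
shows that $\si_k-q^k_{jj}=\sum_hw_{jh}d^{k-1}_{hj}$ for $k\ge1$. Finally,
$\si_k-q^k_{ij}=(\si_k-q^k_{jj})+d^k_{ij}$.
\end{pf}

So every off-diagonal entry of $Q_k$ is the difference of two outputs,
$q^k_{jj}$ and $d^k_{ij}$, neither of which exceeds $\si_k$.

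\begin{cor}\label{fl}
In floating-point arithmetic with unbounded exponents and a mantissa of
$b+n^{O(1)}$ bits, the quantities in Theorem~\ref{mat} are obtained with
relative error at most $2^{-b}$, whatever the weights. The entries of the
stochastic matrices $\si_k^{-1}Q_k$ $(\si_k\ne0)$ are obtained with
absolute error $O(2^{-b})$.
\end{cor}

\begin{pf}{Corollary~\ref{fl}}
Measure the error of a positive number by the absolute error of its
logarithm. An addition, multiplication, or division at most doubles the
largest error so far and adds one rounding error. A circuit of size $s$
therefore loses at most $s+O(1)$ bits. The second statement follows from
the first and the observation preceding the corollary.
\end{pf}

\begin{cor}\label{mm}
Let $M$ be an $n\times n$ matrix with off-diagonal entries $-w_{ij}\le0$
and row sums $u_i\ge0$. All coefficients of $\det(\lambda I+M)$ can be
calculated from the $w_{ij}$ and $u_i$ by $n^{O(1)}$ subtraction-free
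operations.
\end{cor}

\begin{pf}{Corollary~\ref{mm}}
Add to the digraph with weights $w_{ij}$ a vertex $0$ and arcs $(i,0)$ of
weight $u_i$ whenever $u_i>0$. The new Laplacian matrix satisfies
$\det(\lambda I+L)=\lambda\det(\lambda I+M)$. Apply Theorems~\ref{known}(i)
and~\ref{main}.
\end{pf}

The tropical counterpart of Theorem~\ref{main} has a much smaller
exponent. For $k=n-1$, circuits of size $O(n^3)$ are given in~\cite{FGK}.
Without the operation $-$ they need exponential size~\cite{JS}, even if
multiplication by positive scalars is allowed~\cite{HS}.

\begin{cor}\label{trop}
For the complete digraph with real arc costs $c_{ij}$, the least costs of
in-forests with exactly $k$ arcs, $k=1,\ldots,n-1$, are calculated by a
circuit of size $O(n^5)$ with the operations $\min$, $+$, and $-$.
\end{cor}

\begin{pf}{Corollary~\ref{trop}}
Put $w_{ij}=x^{c_{ij}}$ and $v(f)=\lim_{x\to+0}\ln f/\ln x$. The map $v$
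turns addition, multiplication, and division of positive functions into
$\min$, $+$, and $-$. The required costs are the $v(\si_k)$. In the proof
of Theorem~\ref{main} we have $\eps\le\pi_l\le1$, with $\eps$ independent
of the weights. Hence
\[
v(\si_l)=v(\si(\theta))-l\,v(\theta),\qquad v(\theta)=v(r_{l-1})-v(r_l).
\]
So each pair $(m,l)$, and each top coefficient $\si_m$, needs only one
elimination from Lemma~\ref{elim}.
\end{pf}

\section{A concluding remark}

The complete replacement of (\ref{fad}) would be a subtraction-free
circuit of polynomial size for {\em every\/} entry of every $Q_k$. We can
neither prove nor disprove that one exists.

Our method needs a scale at which the wanted coefficient is a definite
fraction of its polynomial, and an off-diagonal entry may have no such
scale. Take the path $1\to2\to\cdots\to n$ with unit weights and add the
arc $(1,n)$ of weight $\eps$. Then $q^k_{1n}=\eps\binom{n-2}{k-1}$ for
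$1\le k\le n-2$, and $q^{n-1}_{1n}=1+\eps$. For $1<k<n-1$, the share of
the $k$th term in $\sum_hq^h_{1n}\tau^h$ tends to zero with $\eps$,
uniformly in $\tau>0$.

The difficulty is already present in the tropical problem. A positive
answer would give polynomial-size circuits for the least cost of an
in-forest with exactly $k$ arcs in which the path from $i$ ends at the
root $j$. We know no polynomial algorithm for this problem when the costs
are written in binary.

\end{document}
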